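\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmax}{\mathbb{R}_{\max}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PMax}{\mathsf{Max}}
\newcommand{\PMin}{\mathsf{Min}}

\title{Tropical polyhedra and mean payoff games by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the correspondence between tropical cones and mean payoff games due to Akian, Gaubert and Guterman. A system of tropical linear inequalities, finite or not, has a non-trivial solution exactly when the associated game has a winning state. For a finite system, the winning states are the coordinates which are finite in some solution. The original proof uses theorems of Nussbaum and Kohlberg. We replace both by one observation: the infimum of the strict supersolutions of the dynamic programming operator solves the system. The existence of the value of a finite game comes out of the same argument, and so does the characterization of the tropical rank by linear independence.
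\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problems and the main results}
Let $\rmax:=\R\cup\{-\infty\}$ and $[n]:=\{1,\dots,n\}$. Let $I$ be a set, possibly infinite, and let $A,B$ be $I\times[n]$ matrices over $\rmax$. Writing $(Ax)_i:=\max_{j\in[n]}(A_{ij}+x_j)$, we consider the tropical cone
\[
P:=\{x\in\rmax^n\mid Ax\leq Bx\}.
\]
The \emph{support} of $x$ is $\supp x:=\{j\mid x_j\neq-\infty\}$. A vector is \emph{non-trivial} if its support is non-empty, and a cone is non-trivial if it contains such a vector.

\begin{problem}[Is the cone non-trivial?]\label{pb-1}
Decide whether $P$ contains a non-trivial vector.
\end{problem}

\begin{problem}[Which coordinates can be finite?]\label{pb-2}
For finite $I$, find the union of the supports of the elements of $P$.
\end{problem}

Akian, Gaubert and Guterman~\cite[Theorems~3.1 and~3.2]{AGG} answered both questions in terms of a mean payoff game whose payments are the entries of $A$ and $B$. Their main results read
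\begin{align*}
P\text{ is non-trivial}&\iff\text{some initial state is winning}&&(I\text{ arbitrary}),\\
x_j\neq-\infty\text{ for some }x\in P&\iff\text{the initial state $j$ is winning}&&(I\text{ finite}).
\end{align*}
We prove them below as Theorems~\ref{th-cone} and~\ref{th-support}, together with the existence of the limits by which winning states are defined. Both follow from Lemma~\ref{lem-key}, whose proof takes two short paragraphs. No fixed point theorem or determinacy theorem is assumed.

\subsection{Motivation}
The correspondence makes the emptiness problem for tropical polyhedra equivalent to the solution of mean payoff games. It thereby carries game algorithms, including the recent quasipolynomial ones~\cite{OAIa,OAIb}, over to tropical algebra. It also underlies the tropical Farkas lemma of~\cite{AGK} and the tropical duality theorems of~\cite{GP}. Since its statement involves only sums, maxima and minima, one would like a proof at the same level.

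\subsection{Discussion of the proof}
The proof in~\cite{AGG} treats the two problems with different tools. For Problem~\ref{pb-1} it uses the non-linear Collatz--Wielandt theorem of Nussbaum~\cite{Nus} (see also~\cite{GG}), which supplies an eigenvector. For Problem~\ref{pb-2} it uses Kohlberg's theorem~\cite{Koh}, which supplies an invariant half-line. A solution is then extracted from this half-line by an asymptotic argument. The case of solutions in $\R^n$ had been related to games earlier, by M\"ohring, Skutella and Stork~\cite{MSS} and by Dhingra and Gaubert~\cite{DG}.

For finite systems there is also a combinatorial route. One first proves positional determinacy~\cite{EM,GKK}, for instance by the induction of Bj\"orklund, Sandberg and Vorobyov~\cite{BSV}. One then turns a winning strategy into a solution by taking extremal weights of paths. This is the link between mean payoff and energy games~\cite{BFLMS,BCDGR}; see also~\cite[\S7]{GP}. Here the difficulty sits in the determinacy theorem.

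The closest argument that we know of is the one given for finite games with integer weights in~\cite[\S2]{OAIa}, on the basis of~\cite{OAIb}. There, the weights are perturbed so that no simple cycle has weight zero, and one takes the fixed point of the dynamic programming operator clipped to a large box. Following tight arcs shows that its coordinates lie in two distant bands. Each player can confine the play to one band, and a decomposition into cycles leads back to the original weights. Two features of that argument reappear here. Our barriers are strict, one-sided versions of its supersolutions, and we too confine the play by a gap between coordinates.

What we add is the use of the infimum of all \emph{strict} supersolutions, with no lower bound imposed. The infimum is an exact solution of the given system, and so a certificate for one player. A strict supersolution close to it is a certificate for the other player. The perturbation, the two-band estimate and the analysis of cycles are then unnecessary, and so is the passage from strategies back to solutions. Real coefficients and infinite systems require no extra work.

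The remaining ingredients are classical. Taking an infimum of supersolutions and lowering it where it fails to be a subsolution is Perron's method (see~\cite{Ish}), and is also the idea behind Tarski's fixed point theorem~\cite{Tar}. Summing potential inequalities along a play goes back at least to~\cite{GKK}. Our argument does not produce eigenvectors or invariant half-lines, which the main results do not involve.

\subsection{An application to the tropical rank}
It is deduced in~\cite[Theorems~1.4 and~4.12]{AGG} that $n$ columns are tropically independent if and only if they contain a tropically nonsingular $n\times n$ submatrix. This was also proved by Izhakian and Rowen~\cite{IR}, and for finite entries it follows from the work of Develin, Santos and Sturmfels~\cite{DSS}. We derive it from Lemma~\ref{lem-key} in Section~\ref{sec-rank}, in the generality of the extended tropical semiring and without the tropical Cramer theorem.

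\section{Preliminary results}

\subsection{The game associated with a tropical cone}
In Sections~2 and~3 we make the following assumption. It can always be met by adding the inequality $\max_j x_j\leq\max_j x_j$ to the system.

\begin{assump}\label{assump}
Every column of $A$ has a finite entry.
\end{assump}

A turn of the game starts at a state $j\in[n]$. Player Min chooses $i\in I$ with $A_{ij}$ finite, and then Player Max chooses the next state $k\in[n]$ and receives $B_{ik}-A_{ij}$. In~\cite{AGG}, moves with $B_{ik}=-\infty$ are forbidden, and Max loses an infinite amount if he cannot move. Allowing these moves, with payment $-\infty$, changes no value. In particular, we need not assume that every row of $B$ has a finite entry. A \emph{positional strategy} is a map $\sigma:I\to[n]$ for Max, and a map $\pi:[n]\to I$ with all $A_{\pi(j)j}$ finite for Min.

Let $G_N\in\rmax$ be the total received by Max in the first $N$ turns. By backward induction, the vector of values of the $N$-turn game is $v^N=f^N(0)$, where
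\begin{equation}\label{e-f}
f_j(x):=\inf_{i\in I,\ A_{ij}\neq-\infty}\ \max_{k\in[n]}\,(B_{ik}-A_{ij}+x_k).
\end{equation}
Following~\cite{AGG}, we set
\[
\chi_j(f):=\lim_{N\to\infty}v_j^N/N,\qquad
\bar\chi(f):=\lim_{N\to\infty}\max_{j\in[n]}v_j^N/N
\]
when these limits exist, and we call the state $j$ \emph{winning} if $\chi_j(f)$ exists and is nonnegative. In the \emph{mean payoff game}, the play is infinite and Max receives $\limsup_N G_N/N$. Everything below holds equally with $\liminf$.

We give $\rmax$ the order topology. The map $f:\rmax^n\to\rmax^n$ is order preserving. Each $f_j$ is an infimum of continuous functions, so $f$ is \emph{upper semicontinuous}: the sets $\{x\mid f_j(x)<t\}$, for $t\in\R$, are open. Finally, $Ax\leq Bx$ says that $A_{ij}+x_j\leq(Bx)_i$ whenever $A_{ij}$ is finite. Hence
\begin{equation}\label{e-res}
x\in P\iff x\leq f(x).
\end{equation}

\subsection{Barriers of order preserving maps}
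In this subsection, $f$ may be any order preserving, upper semicontinuous self-map of $\rmax^n$.

\begin{definition}
A \emph{barrier} is a vector $w\in\R^n$ such that $w\leq0$ and
\[
f_j(w)<w_j\quad\text{for every $j$ with }w_j<0 .
\]
\end{definition}

The zero vector is a barrier, so the entrywise infimum of all barriers belongs to $\rmax^n$.

\begin{lemma}\label{lem-key}
The infimum $u$ of all barriers is a limit of barriers, and it satisfies $u\leq f(u)$.
\end{lemma}

\begin{proof}
The entrywise minimum $w$ of two barriers $w',w''$ is a barrier: if, say, $w_j=w'_j<0$, then $f_j(w)\leq f_j(w')<w_j$. For each $j$, choose a sequence of barriers whose $j$th entries tend to $u_j$. The termwise minimum of these $n$ sequences is a sequence of barriers tending to $u$.

Suppose that $f_j(u)<t<u_j$ for some $j$ and some real $t$. By upper semicontinuity, there is a barrier $w$ with $f_j(w)<t$. Lower its $j$th entry to $t$, and call the result $w'$. Since $f(w')\leq f(w)$, we have $f_j(w')<t=w'_j$, and the strict inequalities at the other indices persist. So $w'$ is a barrier with $w'_j<u_j$, contrary to the definition of $u$.
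\end{proof}

\begin{corollary}\label{cor-alt}
If no non-trivial vector $x$ satisfies $x\leq f(x)$, then there is $w\in\R^n$ such that $f_j(w)<w_j$ for all $j$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-key}, $u\equiv-\infty$, and so some barrier has only negative entries.
\end{proof}

The statement of this corollary is not new. For additively homogeneous maps it is part of the Collatz--Wielandt property~\cite[Lemma~2.8]{AGG}. A version without homogeneity is obtained in~\cite{DRW} from the Knaster--Kuratowski--Mazurkiewicz theorem.

\subsection{From inequalities to strategies}
We return to the game. For $j\in[n]$ and $\lambda\in\R$, consider two properties of the plays starting at $j$.
\begin{itemize}
\item $\PMax(j,\lambda)$: for some $C\in\R$, a positional strategy of Max ensures $G_N\geq N\lambda-C$ for all $N$.
\item $\PMin(j,\lambda)$: for some $C\in\R$ and $\varepsilon>0$, a positional strategy of Min ensures $G_N\leq N(\lambda-\varepsilon)+C$ for all $N$.
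\end{itemize}
In both cases the opponent may play arbitrarily. Put $\rho_j:=\limsup_N v_j^N/N$. We have $\rho_j<+\infty$, because only finitely many payments can occur once Min fixes a positional strategy. A bound which a player can ensure is a bound on $v^N_j$, so
\begin{equation}\label{e-bounds}
\PMax(j,\lambda)\implies\lambda\leq\liminf_N v^N_j/N\leq\rho_j,
\qquad\qquad
\PMin(j,\lambda)\implies\rho_j<\lambda .
\end{equation}
Adding $\lambda$ to all entries of $A$ subtracts $N\lambda$ from $G_N$. It will therefore be enough to establish these properties for $\lambda=0$.

\begin{lemma}\label{lem-strat}\leavevmode
\begin{enumerate}
\item If $x\in P$, then $\PMax(j,0)$ holds for all $j\in\supp x$.
\item Let $w\in\R^n$, let $L\subset[n]$, and let $\pi$ be a positional strategy of Min. Suppose that, whenever $j\in L$ and $B_{\pi(j)k}$ is finite, we have $k\in L$ and
\begin{equation}\label{e-strict}
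B_{\pi(j)k}-A_{\pi(j)j}+w_k<w_j .
\end{equation}
Then $\PMin(j,0)$ holds for all $j\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma(i)$ be an index $k$ maximizing $B_{ik}+x_k$. If Min moves from $j\in\supp x$ to $i$, and $k=\sigma(i)$, then $-\infty<A_{ij}+x_j\leq B_{ik}+x_k$. So $k\in\supp x$, and the turn pays at least $x_j-x_k$. Summing along a play which starts at $j$ gives $G_N\geq x_j-\max_k x_k$.

(2) There are finitely many inequalities~\eqref{e-strict}, so they hold with a common margin $\varepsilon>0$. Let Min follow $\pi$. Until a payment $-\infty$ occurs, the play stays in $L$, and a turn from $j$ to $k$ pays at most $w_j-w_k-\varepsilon$. After such a payment, $G_N=-\infty$. Hence $G_N\leq w_j-\min_k w_k-N\varepsilon$ along any play which starts at $j\in L$.
\end{proof}

\section{The correspondence between tropical cones and games}

\subsection{The main theorems}
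From now on in this section, $f$ is the map~\eqref{e-f}. We begin with arbitrary systems.

\begin{theorem}[{\cite[Theorem~3.1]{AGG}}]\label{th-cone}
Let $I$ be arbitrary, and let Assumption~\ref{assump} hold. Then $\bar\chi(f)$ exists in $\rmax$, and there is a state $j$ for which $\chi_j(f)$ exists and equals $\bar\chi(f)$. Moreover,
\[
P\text{ is non-trivial}\iff\bar\chi(f)\geq0\iff\text{some initial state is winning}.
\]
\end{theorem}

\begin{proof}
If $P$ is non-trivial, then $\PMax(j,0)$ holds for some $j$, by Lemma~\ref{lem-strat}(1). If $P$ is trivial, then~\eqref{e-res} and Corollary~\ref{cor-alt} give $w\in\R^n$ with $f_j(w)<w_j$ for all $j$. By~\eqref{e-f}, Min has at each state $j$ a move $\pi(j)$ which satisfies~\eqref{e-strict} for all $k$. So $\PMin(j,0)$ holds for all $j$, by Lemma~\ref{lem-strat}(2) with $L=[n]$.

Let $\rho:=\max_j\rho_j=\limsup_N\max_j v_j^N/N$. By~\eqref{e-bounds}, we have shown that $P$ is non-trivial if and only if $\rho\geq0$. It remains to see that $\bar\chi(f)$ and some $\chi_j(f)$ exist and equal $\rho$. This is clear if $\rho=-\infty$. Otherwise, apply the first paragraph to $\rho+A$ and $B$. By~\eqref{e-bounds}, $\PMin(j,\rho)$ cannot hold for all $j$. So $\PMax(j,\rho)$ holds for some $j$, and then $\liminf_N v_j^N/N\geq\rho$, as required.
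\end{proof}

For a finite system, we use a barrier close to $u$ even when $u$ is non-trivial.

\begin{theorem}[{\cite[Theorem~3.2]{AGG}}]\label{th-support}
Let $I$ be finite, and let Assumption~\ref{assump} hold. Then, for every $j$, the limit $\chi_j(f)$ exists in $\rmax$ and is the value of the mean payoff game starting at $j$. The infimum $u$ of the barriers of $f$ belongs to $P$, and
\begin{equation}\label{e-support}
\supp u=\bigcup_{x\in P}\supp x=\{j\in[n]\mid\chi_j(f)\geq0\}.
\end{equation}
\end{theorem}

\begin{proof}
We have $u\in P$ by Lemma~\ref{lem-key} and~\eqref{e-res}. Let $L:=\{j\mid u_j=-\infty\}$, and let $M\geq0$ bound the absolute values of the finite entries of $A$, $B$ and $u$. Since $u$ is a limit of barriers, there is a barrier $w$ with $w_j<-3M$ for all $j\in L$. For $j\in L$ we then have $f_j(w)<w_j$, so Min has a move $\pi(j)$ which satisfies~\eqref{e-strict} for all $k$. If $B_{\pi(j)k}$ is finite, this gives
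\[
u_k\leq w_k<w_j+2M<-M,
\]
which forces $k\in L$. Define $\pi$ arbitrarily outside $L$. By Lemma~\ref{lem-strat}, $\PMin(j,0)$ holds for $j\notin\supp u$, whereas $\PMax(j,0)$ holds on the support of every element of $P$, in particular on $\supp u$. In view of~\eqref{e-bounds}, this proves~\eqref{e-support} with $\rho_j$ in place of $\chi_j(f)$.

The same argument, applied to $\lambda+A$ and $B$, shows that one of $\PMax(j,\lambda)$ and $\PMin(j,\lambda)$ holds for every $j$ and every real $\lambda$. By~\eqref{e-bounds}, it is the former when $\lambda\leq\rho_j$ and the latter when $\lambda>\rho_j$. Hence $v_j^N/N$ tends to $\rho_j$, and $\rho_j$ is the value of the mean payoff game starting at $j$.
\end{proof}

\subsection{The reductions, and further comments}
Let $I$ be finite and $c,d\in\rmax^I$. To the tropical polyhedron
\[
Q:=\{x\in\rmax^n\mid\max(Ax,c)\leq\max(Bx,d)\}
\]
we attach the game of the matrices $(A\ c)$ and $(B\ d)$, each completed by a row of zeros so that Assumption~\ref{assump} holds for them.

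\begin{corollary}[{\cite[Theorems~3.5 and~3.6, Corollary~3.7]{AGG}}]
The polyhedron $Q$ is non-empty if and only if the state $n+1$ of its game is winning. Conversely, for the game of any two matrices $A,B$ as in Theorem~\ref{th-support}, and for $r\in[n]$ and $\lambda\in\R$, we have $\chi_r(f)\geq\lambda$ if and only if the polyhedron obtained by setting $x_r=0$ in $\lambda+Ax\leq Bx$ is non-empty. Thus the two decision problems reduce to each other in linear time.
\end{corollary}

\begin{proof}
A tropical cone is invariant under adding a real constant to all coordinates. So it has an element with $x_r$ finite if and only if it has one with $x_r=0$. Now apply Theorem~\ref{th-support} to the enlarged matrices with $r=n+1$, and to $\lambda+A$ and $B$.
\end{proof}

To obtain a game in which Max always has a move with finite payment, add a variable $z$ to the maximum on each right-hand side, together with the inequality $1+z\leq z$. This forces $z=-\infty$ and leaves the solutions otherwise unchanged.

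\begin{example}
For the game of~\cite[Example~2.3]{AGG},
\[
f_1(x)=\min\bigl(x_1-1,\ \max(x_1-11,x_2-20)\bigr),\qquad f_2(x)=\max(x_1-9,x_2+5).
\]
The barriers are the vectors $(t,0)$ with $t\leq0$. So $u=(-\infty,0)$, and only state $2$ is winning. For $t>-20$, both moves of Min at state $1$ satisfy~\eqref{e-strict}, although the second one lets Max escape to state $2$. For $t\leq-20$ only the first move does. This is why the barrier is taken close to $u$.
\end{example}

\begin{remark}
The finiteness of $I$ served only to find $M$. Theorem~\ref{th-support} therefore holds for every infinite system whose finite coefficients are bounded. Some such condition is needed. Every solution of
\[
x_2\leq x_2,\qquad x_1\leq\max(x_1-1/i,\ x_2-i)\quad(i=1,2,\dots)
\]
has $x_1=-\infty$. Yet, for any $K\geq1$, Max ensures $G_N\geq-K-N/K$ from state $1$ by moving to state $2$ as soon as Min plays some $i\leq K$. As no payment is positive, $\chi_1(f)=0$.
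\end{remark}

\begin{remark}
The vector $u$ is the greatest nonpositive element of $P$, so $-u$ is the analogue of the least progress measure of an energy game~\cite{BCDGR}. Indeed, let $x\in P$ with $x\leq0$, and let $w$ be a barrier. If $\delta:=\max_k(x_k-w_k)$ were positive, and attained at $j$, we would have $w_j<0$ and $x_j\leq f_j(x)\leq\delta+f_j(w)<\delta+w_j=x_j$. Hence $x\leq w$, and so $x\leq u$.
\end{remark}

\section{Barriers and tropical linear independence}\label{sec-rank}

\subsection{Independence and nonsingularity}
Let $B$ be an $m\times n$ matrix over $\rmax$, and let $E$ be a set of positions at which $B$ is finite. We call $(i,j)$ \emph{dominant} for $x\in\rmax^n$ if
\[
(i,j)\in E\quad\text{and}\quad B_{ij}+x_j>\max_{k\neq j}(B_{ik}+x_k),
\]
where an empty maximum is $-\infty$. The columns are \emph{tropically independent} if every non-trivial vector has a dominant position. A square submatrix is \emph{tropically nonsingular} if exactly one bijection between its rows and columns has maximal total weight, and this bijection uses only positions in $E$.

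When $E$ consists of all the finite positions, these are the usual notions over $\rmax$. For a matrix over the extended tropical semiring, let $B$ be its projection to $\rmax$ and $E$ the set of positions of its invertible entries. A sum in that semiring is invertible exactly when a single term has maximal projection and this term is invertible. So the definitions above are those of~\cite[\S4.1]{AGG}.

\subsection{Characterization of the tropical rank}

\begin{theorem}[{\cite[Theorem~4.12]{AGG}, \cite{IR}}]\label{th-rank}
The following are equivalent:
\begin{enumerate}
\item the columns of $B$ are tropically independent;
\item there is $w\in\R^n$ for which every column contains a dominant position;
\item $B$ has a tropically nonsingular $n\times n$ submatrix.
\end{enumerate}
\end{theorem}

The operator used below (up to the term $x_j$) and the step from (2) to (3) come from~\cite{AGG}. The last step is the usual exchange along a cycle in the assignment problem.

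\begin{proof}
(1)$\Rightarrow$(2). Let $g_j(x)$ be the minimum of $x_j$ and of the quantities $-B_{ij}+\max_{k\neq j}(B_{ik}+x_k)$, over all $i$ with $(i,j)\in E$. Then $g$ is a continuous, order preserving self-map of $\rmax^n$. We have $g_j(x)<x_j$ exactly when column $j$ contains a dominant position for $x$. Apply Corollary~\ref{cor-alt} to $g$.

(2)$\Rightarrow$(3). Choose a dominant position $(\pi(j),j)$ in each column. A row contains at most one dominant position, so $\pi$ is injective. For every permutation $\tau$ of $[n]$ other than the identity,
\[
\sum_j\bigl(B_{\pi(j)\tau(j)}+w_{\tau(j)}\bigr)<\sum_j\bigl(B_{\pi(j)j}+w_j\bigr).
\]
Cancelling $\sum_jw_j$ shows that the rows $\pi(1),\dots,\pi(n)$ form a tropically nonsingular submatrix.

(3)$\Rightarrow$(1). Let the positions $(\pi(j),j)\in E$ form the optimal bijection of the submatrix. Suppose that a non-trivial vector $x$ has no dominant position. Then for each $j\in\supp x$ there is $s(j)\neq j$ with
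\[
-\infty<B_{\pi(j)j}+x_j\leq B_{\pi(j)s(j)}+x_{s(j)} .
\]
So $s$ maps $\supp x$ to itself, and has a cycle of length at least two. Sum these inequalities over the cycle and cancel the entries of $x$. The permutation which equals $s$ on the cycle and fixes the other indices then gives a second bijection, of weight at least that of the optimal one. This contradicts uniqueness.
\end{proof}

\begin{corollary}[{\cite[Corollaries~4.13 and~4.14]{AGG}}]
The largest number of tropically independent columns of $B$, the largest number of tropically independent rows, and the largest size of a tropically nonsingular submatrix are equal. In particular, $m+1$ columns of length $m$ are never independent.
\end{corollary}

\begin{proof}
Theorem~\ref{th-rank} does not assume $m\geq n$. Apply it to every set of columns of $B$ and of its transpose.
\end{proof}

\end{document}
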